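\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tF}{t_{\mathrm{F}}}
\title{On the continuous transition of the $p$-spin interaction Ising
spin glass in a field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
\noindent
We determine the Parisi measure of the Ising $p$-spin glass near the
part of the Almeida--Thouless line on which the transition is
continuous. For every $p\ge3$ we prove that the break point formula of
Gillin and Sherrington is exact, and that there is precisely one point
at which the adjacent glass changes from one-step to full replica
symmetry breaking. A further phase, whose overlaps form an isolated
value together with an interval, also reaches this point.
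\end{abstract}

In 2001, Gillin and Sherrington (GS)\cite{gs} corrected the value found
by de Oliveira and Fontanari (OF)\cite{of} for the break point $x$ at
the continuous transition of the model
\begin{gather}
\mathcal{H}=\sum_{i_1<\dots<i_p}J_{i_1\dots i_p}\sigma_{i_1}\cdots
\sigma_{i_p}-h\sum_i\sigma_i .
\end{gather}
The spins are $\pm1$ and the couplings are independent centred
Gaussians of variance $p!J^2/2N^{p-1}$. We take $J=1$, $p\ge3$ and
$h>0$. Both calculations assume one-step replica symmetry breaking
(1RSB). Gillin, Nishimori and Sherrington (GNS)\cite{gns} then expanded
the 1RSB stability condition about the Almeida--Thouless (AT) line.
Solving it numerically for particular $p$, they found a `triple point'
beyond which they expected full breaking (FRSB). They did not construct
the FRSB solution, and they left the phase boundary near that point
unresolved.

Rigorous results exist for the neighbouring cases. At $h=0$,
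Zhou\cite{zhou} established the two transitions predicted by
Gardner\cite{gardner}. For $p=2$ and $h>0$, Lopatto\cite{lopatto} showed
that the overlaps always fill an interval. Here we treat $p\ge3$ in a
field, with no ansatz. Our main result is that the triple point exists
and is unique for every $p$, together with an exact description of the
phases on either side of it and around it. No numerical solution is
used: the decimal constants in the proofs come from elementary
arithmetic.

Let $W$ be a standard Brownian motion, $s(y)\doteq\sech^2y$ and
$A_n(t,b)\doteq\E\,s(b+W_t)^n$, which is $S(2n)$ in GS. The replica
symmetric (RS) equations are
\begin{gather}
q=1-A_1(t,b),\qquad t=\tfrac12p\beta^2q^{p-1},\qquad b=\beta h ,
\end{gather}
so each pair $t,b>0$ determines $q$, $\beta$ and $h$. With
$k\doteq(p-1)t/q$, the AT line is $kA_2=1$, that is,
\begin{gather}
\label{at}
(p-1)tA_2+A_1=1 .
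\end{gather}
The left side decreases strictly to zero as $b$ grows. It exceeds $1$ at
$b=0$, where $q\le tA_2$ by the Gaussian Poincar\'e inequality. The line
is therefore a single analytic curve, parametrized by $t>0$. We write
\begin{gather}
a\doteq\frac1{p-1},\qquad \eps\doteq\frac1t,\qquad r\doteq(1-a)\eps,
\qquad\theta\doteq\frac bt,\qquad\gamma\doteq\frac{b^2}t ,
\end{gather}
so that $\eps/2\le r<\eps$, and define
\begin{align}
\label{xdef}
x&\doteq\frac{(4+r)A_2}{2A_3}-2,\qquad c\doteq6+8x+x^2,\\
\label{Kdef}
K&\doteq(16-r^2-r\eps)A_2-48(1+x)A_3+6cA_4 .
\end{align}
On the line, \eqref{xdef} is the formula of GS, and $K<0$ is the
perturbative stability condition (33) of GNS. We prove the following for
every $p\ge3$. The Parisi measure is the minimizer in Parisi's formula,
and limits are taken as $(\beta,h)$ approaches the point in question.
\begin{enumerate}
\item[(A)] At a point of the AT line, the RS solution is the Parisi
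measure if and only if $x\le1$. Near a point with $x<1$, the Parisi
measure is RS exactly where $kA_2\le1$. Elsewhere near that point, the
ends $q_0<q_1$ of its support carry atoms whose weights tend to $x$ and
$1-x$, and
\begin{gather}
\label{width}
q_1-q_0=\frac{kA_2-1}{2x(1-x)k^2A_3}\,[1+o(1)] .
\end{gather}
\item[(B)] There is a unique $\tF$ such that, wherever $x\le1$ on the
line, $K$ has the sign of $t-\tF$. We have $\tF>1$. On $[\tF,\infty)$,
$x$ decreases strictly from a value $x_{\mathrm F}<0.85$ to $1/2$, and
$\beta,h\to\infty$ as $t\to\infty$.
\item[(C)] Near a point with $x<1$ and $t<\tF$, the glass is exactly
1RSB: its measure has just the two atoms. Near a point with $t>\tF$, the
support is all of $[q_0,q_1]$, and between the atoms there is a density
$K/(2A_2A_3)+o(1)$.
\item[(D)] Near $t=\tF$, the support in the glass is
$\{q_0\}\cup[q',q_1]$ with $q_0\le q'\le q_1$. Each of the cases
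$q'=q_1$, $q'=q_0$ and $q_0<q'<q_1$ occurs in every neighbourhood of the
point. Thus four phases meet there.
\item[(E)] For $p=3$, every point of the line with $h\ge1$ has $t>\tF$.
As $p\to\infty$, $x_{\mathrm F}$ tends to the root $0.7487\ldots$ of
$5x^3-10x^2-6x+8$.
\end{enumerate}
Since $x\to\infty$ as $t\to0$, the 1RSB arc in (C) is not empty. By (E),
the example $p=3$, $h=1$ plotted by OF and GS is not on it. Their curve
does not describe the equilibrium state near the transition, although
the limit found by GS is correct.

That cubic terms fix the break point while quartic terms decide between
1RSB and FRSB is familiar in replica Landau theory\cite{rizzo,hr}.
Supports of the intermediate kind in (D) are known in spherical
models\cite{cl} and at zero field\cite{zhou}. The use of a third
derivative of the optimality condition to exclude gaps is also found in
\cite{lopatto,zhou}.

\medskip
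We begin by stating the known results that we need. The limiting free
energy is given by minimizing the Parisi functional over probability
measures $\mu$ on $[0,1]$\cite{tal,pan}. The minimizer is
unique\cite{ac}, and hence weakly continuous in $(\beta,h)$. For
$0\le v\le p\beta^2/2$ put $g(v)\doteq(2v/p\beta^2)^a$ and
$m(v)\doteq\mu([0,g(v)])$. We identify $v$ with the overlap $g(v)$. Let
\begin{gather}
\partial_v\Phi+\tfrac12\left[\partial_y^2\Phi+m(\partial_y\Phi)^2
\right]=0,\qquad\Phi(p\beta^2/2,y)=\ln\cosh y,\\
dX_v=m\,\partial_y\Phi(v,X_v)\,dv+dW_v,\qquad X_0=b .
\end{gather}
The $y$-derivatives of $\Phi$ are bounded, Lipschitz in $v$, and
continuous in $\mu$ and $\beta$\cite{acprop,jt}. Write
$\Phi_n\doteq\partial_y^n\Phi(v,X_v)$ and $H(v)\doteq\E\Phi_1^2-g(v)$.
Then $\mu$ is the Parisi measure if and only if it is supported on the
maximizers of $v\mapsto\int_0^vH$\cite{jt,chen}. In particular, if
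$\alpha<\alpha'$ are support points other than the ends of the range,
\begin{gather}
\label{opt}
H(\alpha)=H(\alpha')=0,\qquad H'(\alpha)\le0,\qquad
\int_\alpha^{\alpha'}H=0 .
\end{gather}
It\^o's formula gives
\begin{gather}
\label{ito}
d\Phi_n=\Phi_{n+1}\,dW-\frac m2\sum_{i=1}^{n-1}\binom ni
\Phi_{i+1}\Phi_{n+1-i}\,dv ,
\end{gather}
and so, almost everywhere,
\begin{gather}
\label{H2}
H'=\E\Phi_2^2-g',\qquad H''=2(\hat m-m)\,\E\Phi_2^3,\qquad
\hat m\doteq\frac{\E\Phi_3^2-g''}{2\,\E\Phi_2^3}.
\end{gather}
Above the support, $\Phi$ is $\ln\cosh y$ up to a function of $v$, and
\begin{gather}
\label{lncosh}
\Phi_2=s,\quad\Phi_3^2=4s^2(1-s),\quad\Phi_4=4s-6s^2,\quad
\Phi_5^2=64s^2(1-s)(1-3s)^2 .
\end{gather}
On the AT line, the first four derivatives of $g$ at $v=t$ are $A_2$
times $1$, $-r$, $r(r+\eps)$ and $-r(r+\eps)(r+2\eps)$. Hence the RS
solution there has $H(t)=H'(t)=0$ and $\hat m(t)=x$.

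We also use two classical inequalities. Since $(y-b)^2/t$ is convex in
$(y,t)$, Pr\'ekopa's theorem\cite{prek} shows that
\begin{gather}
\label{prek}
t\mapsto\sqrt t\;\E\sech^n(b+W_t)\quad\text{is log-concave.}
\end{gather}
The second is the cut criterion\cite{kn}. Let two weights on $y>0$ give
the same mean to $s$, and let the ratio of the first to the second rise
and then fall. Then the first gives the smaller mean to every strictly
convex function of $s$. Indeed the normalized weights differ with signs
$-,+,-$, and one subtracts from the function its chord through the two
crossings. We write $\langle\cdot\rangle$ for the mean under the weight
\begin{gather}
\label{weight}
\sech^4y\,\cosh\theta y\;e^{-\eps y^2/2},
\end{gather}
so that $\langle s^n\rangle=A_{n+2}/A_2$.

\medskip
Our first task is to locate the AT line. We claim that on it
\begin{gather}
\label{pos}
\theta>1\ \ \text{for }t\le1,\qquad
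\gamma>\max\left\{2(1-a),\ \ln(1+t),\ 2\ln\tfrac{p-1}2\right\}
\ \ \text{for }t\ge1 .
\end{gather}
A shift of the Gaussian variable and $\sech y\ge e^{-y^2/2}$ give
\begin{gather}
\label{nish}
A_n(t,t)=e^{-t/2}\,\E\sech^{2n-1}W_t\ge e^{-t/2}[1+(2n-1)t]^{-1/2}.
\end{gather}
If $t\le1$ and $b\le t$, the left side of \eqref{at} is therefore at
least $e^{-t/2}[t+(1+t)^{-1/2}]$. This exceeds $1$, because
$(1+t)^{-1/2}\ge1-t/2+t^2/5$ and $e^{t/2}<1+t/2+t^2/5$ on $(0,1]$. For
$t\ge1$ and $\gamma\ge1$ we have
\begin{gather}
e^{\gamma/2}\sqrt t\,A_n=\int\frac{dy}{\sqrt{2\pi}}\,s^n
\cosh\bigl(y\sqrt{\gamma/t}\bigr)\,e^{-y^2/2t}
\ge e^{1/2}A_n(1,1)\ge(2n)^{-1/2},
\end{gather}
since $e^{-y^2/2}\cosh y$ decreases with $|y|$. The left side of
\eqref{at} is then at least $e^{-\gamma/2}[(p-1)\sqrt t/2+(2t)^{-1/2}]$,
which exceeds $1$ at $\gamma=1$. So on the line $\gamma>1$ and
$e^{\gamma/2}\ge(p-1)\sqrt t/2+(2t)^{-1/2}$. This implies the second half
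of \eqref{pos}, as $(p-1)/2+2^{-1/2}>e^{1-a}$ for all $p\ge3$. Note the
consequences $\gamma>\min(t,1)$, and $r<1/2$ whenever $\theta\le1$.

We now prove the first statement of (A). Take the RS solution at a point
of the line. If $x>1$, then $H''(t+)=2A_3(x-1)>0$, so $t$ does not
maximize $\int H$. Suppose that $x\le1$. Below $t$ we have $m=0$, so $H$
is strictly convex and hence positive. Above $t$ we have $m=1$, and
Girsanov's theorem gives, at time $t+v$,
\begin{gather}
\E\Phi_2^2=A_2\langle\psi_v\rangle,\qquad
\psi_v(y)\doteq e^{-v/2}\,\E(\cosh W_v+\tanh y\,\sinh W_v)^{-3}.
\end{gather}
Odd powers of $\tanh y$ drop out. Thus $\psi_v$ is a power series in
$1-s$ with positive coefficients, and is decreasing and strictly convex
in $s$. It suffices to show that
\begin{gather}
\label{goal}
\langle\psi_v\rangle<(1+\eps v)^{-r/\eps}=g'(t+v)/g'(t),
\end{gather}
for then $H'<0$ above $t$, and $t$ is the unique maximizer.

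If $\theta\le1$, the ratio of \eqref{weight} to $\sech^3y$ is decreasing.
The mean of $\psi_v$ under $\sech^3y$ is $e^{-v/2}$, so
$\langle\psi_v\rangle\le e^{-v/2}<e^{-rv}$, which implies \eqref{goal}.

If $\theta>1$, we compare \eqref{weight} with
$\sech^3y\cosh\kappa y\,e^{-\eps y^2/2}$. Their ratio is increasing at
$\kappa=0$ and decreasing at $\kappa=\theta$, so some
$\kappa\in(0,\theta)$ matches the means of $s$. The logarithmic
derivative of the ratio is
$\theta\tanh\theta y-\tanh y-\kappa\tanh\kappa y$, and this becomes
decreasing on division by $\tanh(\max(1,\kappa)y)$. The cut criterion
gives
\begin{gather}
\langle\psi_v\rangle<e^{-v/2}\,
\frac{\E\sech^3(\kappa t+W_{t+v})}{\E\sech^3(\kappa t+W_t)} .
\end{gather}
At $v=0$ the right side has derivative $4-6\langle s\rangle$, which is at
most $-r$ because $x\le1$. By \eqref{prek}, the right side is at most
$(1+\eps v)^{-1/2}e^{-(r-\eps/2)v}$. Since $r\ge\eps/2$, \eqref{goal}
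follows.

\medskip
We next let $(\beta,h)$ approach a point of the line with $x<1$. At that
point $\partial_t(1-A_1-g)=-2(A_1-A_2)\ne0$, so the RS solution continues
uniquely and $(t,b)$ are local coordinates. The quantity
$\Lambda\doteq A_2-1/k$ has $\partial_b\Lambda<0$. Because the limiting
maximizer is unique, the support of the Parisi measure shrinks to $t$.
If it is a single point, it is the RS solution and $\Lambda=H'(t)\le0$.

Otherwise let $v_0<v_1$ be its ends and $w\doteq v_1-v_0$. On
$[v_0,v_1]$, expectations are given up to $o(1)$ by \eqref{lncosh}, and
$\hat m=x+o(1)$ is uniformly Lipschitz. Put $\Delta\doteq\hat m-m$. By
\eqref{opt}, $\int_\alpha^{\alpha'}(v-\alpha)(\alpha'-v)H''dv=0$ for any
two support points. So $\Delta$ is somewhere $\ge0$ and somewhere $\le0$
between them. Apply this to $v_0$ and the next support point, or to
support points tending to $v_0$, and likewise at $v_1$. It follows that
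$m(v_0)$ and $m(v_1-)$ lie within the range of $\hat m$ on $[v_0,v_1]$.
Hence
\begin{gather}
m=x+o(1),\qquad\Delta=O(w)\qquad\text{on }[v_0,v_1),
\end{gather}
which gives the weights of the two atoms.

Let $\tilde w\doteq\int_{v_0}^{v_1}(1-m)=[1-x+o(1)]w$ and
$d\doteq v_0-t$. Up to a constant,
$\Phi(v_0,y)=\ln\cosh y+\tilde ws/2+O(w^2)$, and this may be
differentiated in $y$. Also $X_{v_0}=b+W_{v_0}$. Therefore
\begin{subequations}
\begin{align}
H(v_0)&=-2(A_1-A_2)(d+\tilde w)+o(|d|+w),\\
H'(v_0)&=\Lambda+[(8+r)A_2-10A_3]\,d+(4A_2-6A_3)\,\tilde w+o(|d|+w).
\end{align}
\end{subequations}
The first vanishes. The second is $O(w^2)$, because $H'$ has a zero in
$(v_0,v_1)$ and $H''=O(w)$ there. Eliminating $d$ gives
$\Lambda=[2x(1-x)A_3+o(1)]w>0$. As $q_1-q_0\sim w/k$, this proves
\eqref{width} and completes (A).

To find the shape of the support, we differentiate $\hat m$ using
\eqref{ito}:
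\begin{gather}
\hat m'=\frac{\hat K+6\Delta\,\E(\Phi_2\Phi_3^2-\hat m\Phi_2^4)}
{2\,\E\Phi_2^3},\qquad
\hat K\doteq\E(\Phi_4^2-12\hat m\Phi_2\Phi_3^2+6\hat m^2\Phi_2^4)-g''' .
\end{gather}
By \eqref{lncosh}, $\hat K=K+o(1)$ on $[v_0,v_1]$. With a positive
integrating factor $I$,
\begin{gather}
\label{key}
d(I\Delta)=I\left(\frac{\hat K\,dv}{2\,\E\Phi_2^3}-dm\right),
\end{gather}
and $H''$ has the sign of $I\Delta$. We need one observation about a gap
$(\alpha,\alpha')$ in the support. There is no
$v\in[\alpha,\alpha']$ with $H''<0$ on $(\alpha,v)$ and $H''>0$ on
$(v,\alpha')$. For otherwise the first two relations of \eqref{opt} would
force $H<0$ throughout the gap, contrary to the third.

If $K<0$, then $I\Delta$ is strictly decreasing, so $H$ has at most three
zeros in $[v_0,v_1]$. Three support points would produce five, by
\eqref{opt}. Hence there are exactly two. If $K>0$, then $I\Delta$ is
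strictly increasing on any gap, which we have just excluded. The support
is then an interval, on which $H=0$, $m=\hat m$ and
$m'=K/2A_3+o(1)$. Dividing by $g'=A_2+o(1)$ gives the density. Thus (C)
follows from (B).

If $K=0$, then $\hat m'=o(1)$. A further use of \eqref{ito} gives
$\hat K'=L+o(1)$, where
\begin{align}
L&\doteq\E\left(\Phi_5^2-20x\Phi_2\Phi_4^2-30x\Phi_3^2\Phi_4
+120x^2\Phi_2^2\Phi_3^2-24x^3\Phi_2^5\right)-g''''\notag\\
&=[64+r(r+\eps)(r+2\eps)]A_2-(448+800x)A_3+(960+2160x+480x^2)A_4\notag\\
&\qquad-(576+1440x+480x^2+24x^3)A_5 .
\label{Ldef}
\end{align}
We show below that $L>0$ at $\tF$, so that $\hat K$ is strictly
increasing. A gap $(\alpha,\alpha')$ must then have $\hat K(\alpha)<0$,
by our observation, and $I\Delta$ is strictly decreasing on
$[v_0,\alpha]$. If $\alpha>v_0$, then $\Delta\le0$ somewhere in
$(v_0,\alpha)$, so $\Delta(\alpha+)<0$. On the gap, $I\Delta$ would start
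negative, fall, and possibly rise, which is again excluded. So a gap can
begin only at $v_0$. Moreover there is no gap if and only if
$\hat K(v_0)\ge0$, since $m=\hat m$ must be nondecreasing on an interval
of the support.

Now take a small neighbourhood of the point, in which the part with
$\Lambda>0$ is connected. Within that part, the set where $\mu$ has two
atoms is closed. So is the set where $\hat K(v_0)\ge0$, because $v_0$
carries a weight close to $x$ and therefore varies continuously. These
sets are disjoint, and by (C) neither is empty. They cannot cover a
connected set. Thus (D) follows from (B) and $L>0$.

\medskip
It remains to study $K$ and $L$ along the line. Let
$\lambda\doteq\partial_t\ln A_2$, and let $\lambda'$ and $\lambda''$ be
its $t$-derivatives at fixed $b$. The recursion
$\partial_tA_n=2n^2A_n-n(2n+1)A_{n+1}$ gives
\begin{gather}
\label{mom}
\langle s\rangle=\frac{8-\lambda}{10},\qquad
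\langle s^2\rangle=\frac{(8-\lambda)(18-\lambda)+\lambda'}{210},\qquad
u\doteq x-\frac12=\frac{5(\lambda+2r)}{2(8-\lambda)} .
\end{gather}
Thus $x\le1$ means $3\lambda+5r\le4$, and \eqref{Kdef} becomes
\begin{gather}
\label{KF}
35K/A_2=F(\lambda,r,\eps)+c\lambda',\\
F\doteq20-\tfrac{59}2\lambda-30r-10r^2-20r\lambda-6\lambda^2-35r\eps
+10u^2(8-\lambda).\notag
\end{gather}
The partial derivatives of $F$ are
\begin{gather}
\label{dF}
-F_\lambda=\tfrac{59}2-18u-10u^2+(2-4u)\lambda,\qquad
-F_r=30+20r+20\lambda-100u+35\eps .
\end{gather}
Both right sides are positive when $0\le u\le1/2$, $\lambda\ge-1$ and
$0\le r\le\eps$. The first is at least $18$. For the second,
$100u\le37.5(\lambda+2r)$ gives the lower bound $30-17.5\lambda-20r>0$.
All comparisons of $F$ below stay in this region.

At fixed $\eps$, $\lambda$ increases with $\theta$, by \eqref{weight}.
At fixed $\lambda$, $\lambda'$ decreases with $\eps$. To see this, let
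$(\eps,\theta)$ and $(\tilde\eps,\tilde\theta)$ give the same
$\langle s\rangle$, with $\tilde\eps<\eps$. Then $\tilde\theta<\theta$.
The logarithmic derivative of the ratio of the weights, divided by $y$,
is
\begin{gather}
\tilde\eps-\eps+\int_{\tilde\theta}^\theta\kappa\left(
\frac{\tanh\kappa y}{\kappa y}+\sech^2\kappa y\right)d\kappa ,
\end{gather}
which is decreasing, so the cut criterion applies to $s^2$. At $\eps=0$,
integration by parts in \eqref{mom} gives $\lambda=\theta^2/2$ and
$\lambda'=0$. Hence $\lambda\ge0$ implies $\lambda'\le0$. In all cases
$\lambda'\le\eps^2/2$, by \eqref{prek}.

For finer estimates we use the representation of $\sech^{2n}$ as a
mixture of Gaussians\cite{bks}. Its Fourier transform at frequency $\xi$
is proportional to $\prod_{j\ge n}(1+\xi^2/4j^2)^{-1}$, and so
\begin{gather}
\label{mix}
A_n=C_n\,\E\,\frac{e^{-b^2/2(t+V_n)}}{\sqrt{2\pi(t+V_n)}},\qquad
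V_n\doteq\sum_{j\ge n}\frac{e_j}{2j^2},
\end{gather}
where the $e_j$ are independent standard exponentials, $C_1=2$ and
$C_2=4/3$. From now on $V$ denotes $V_2$ with its law reweighted by the
integrand of \eqref{mix}. Put
\begin{gather*}
Z\doteq\frac t{t+V},\quad z_j\doteq\E Z^j,\quad\omega\doteq\Var Z,\quad
f\doteq\frac{\gamma Z^2-Z}2,\quad f_1\doteq\frac{Z^2}2-\gamma Z^3 .
\end{gather*}
Differentiating \eqref{mix} gives
\begin{subequations}
\label{lam}
\begin{align}
\lambda&=\eps\,\E f,\qquad\lambda'=\eps^2(\E f_1+\Var f),\\
\lambda''&=\eps^3\left[\E(3\gamma Z^4-Z^3)+3\Cov(f,f_1)+\E(f-\E f)^3
\right].
\end{align}
\end{subequations}
In particular $\lambda>-\eps/2$, so that $u>0$, and
$\lambda\ge-\eps/(8\gamma)$.

Suppose that $\eps\le6/5$, $\theta^2\le2$ and $\gamma\ge\min(t,1)$. The
reweighting factor has logarithmic derivative $\eps f\in[-1/5,1]$ in $V$.
Hence $V$ lies stochastically between $\sum_{j\ge2}e_j/(2j^2+1/5)$ and
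$\sum_{j\ge2}e_j/(2j^2-1)$. These have means in $(0.314,0.35)$ and
variances below $0.021$ and $0.027$. Bounding $(V-1/3)_-^2$ by the first
and $(V-1/3)_+^2$ by the second gives $\E(V-1/3)^2\le1/20$. With
$z_*\doteq3/(3+\eps)$ we have $Z-z_*=-\eps z_*Z(V-1/3)$. Together with
Jensen's inequality this yields
\begin{gather}
\label{zb}
z_1\ge\frac1{1+0.35\eps},\qquad\omega\le\frac{\eps^2z_*^2}{20}.
\end{gather}
Thus $z_1\ge0.7$ and $\gamma\omega\le0.062$. As $\gamma\ge5/6$, the slope
of $f$ is at most $\gamma-1/3$ in modulus, and
\begin{gather}
\label{neg}
\lambda'/\eps^2\le-z_2(\gamma z_1-\tfrac12)+\Var f
\le-0.49(0.7\gamma-0.5)+0.062(\gamma-\tfrac13)<0 .
\end{gather}
If moreover $\eps\le1$, then $\gamma\ge1$ and \eqref{zb} gives
\begin{gather}
\label{num}
z_1\ge0.74,\quad z_2\ge0.548,\quad z_1^3\ge0.406,\quad\omega\le0.029,
\quad\gamma\omega\le0.057,\quad\Var f\le\gamma^2\omega\le0.2 .
\end{gather}

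\medskip
Let $\Omega$ be the set of $t$ for which $x\le1$ and $K\ge0$ on the line.
We show that at every point of $\Omega$
\begin{gather}
\label{box}
t>1,\qquad\theta^2<2,\qquad\lambda'<0,\qquad
-\tfrac18\le\lambda<\tfrac34,\qquad u<0.35 .
\end{gather}
Suppose first that $\eps\ge1$. Then $\lambda\ge-\eps^2/8$ by \eqref{pos}.
The condition $3\lambda+5r\le4$ gives first $\eps<4$ and then
$\eps\le8/3$. Therefore
\begin{gather}
\label{Fbig}
F\le F(-\tfrac18\eps^2,\tfrac12\eps,\eps)
\le20-15\eps-\eps^2\left(\tfrac{17}2+\tfrac{45}{64}\eps
-\tfrac{29}{1024}\eps^2\right)\le20-15\eps-9\eps^2 .
\end{gather}
Since $c\lambda'\le15\eps^2/2$, $K\ge0$ requires $\eps<6/5$. In that
range $\lambda'\le0$. For $\theta^2\le2$ this is \eqref{neg}. For
$\theta^2\ge2$, comparison with $\theta^2=2$ gives
\begin{gather}
\label{lamlow}
\lambda\ge\frac1{1+0.35\eps}\left(\frac1{1+0.35\eps}-\frac\eps2\right)>0,
\end{gather}
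and so again $\lambda'\le0$. Thus $F\ge0$ on $\Omega$, and \eqref{Fbig}
forces $\eps<1$. It follows that $\gamma>1$ and $\lambda\ge-1/8$.

Each remaining bound in \eqref{box} follows because its failure would
make $F$ negative. If $\theta^2\ge2$, then \eqref{lamlow} gives
$\lambda\ge(1-0.35\eps)(1-0.85\eps)\ge7/8-5\eps/6$, and
\begin{gather}
F\le F(\tfrac78-\tfrac56\eps,\tfrac12\eps,\eps)
\le-3.6+12.2\eps-15.5\eps^2<0 .
\end{gather}
If $\lambda\ge3/4$, then $F\le F(3/4,0,0)<0$. If $u\ge0.35$, we increase
$F$ by lowering $\eps$ to $r$, and then lowering $\lambda$ until
$u=0.35$. There $r=0.56-0.57\lambda$ and
$F=-1.112+3.903\lambda-9.2205\lambda^2<0$. This proves \eqref{box}.

We now show that $K/A_2$ increases along the line at each point of
$\Omega$. Write $D\doteq t^2\,d/dt=-d/d\eps$ for the derivative along the
line. We need two estimates. In both we use
$\Cov(\phi(Z),\chi(Z))=\frac12\E[\phi(Z)-\phi(\tilde Z)]
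[\chi(Z)-\chi(\tilde Z)]$, where $\tilde Z$ is an independent copy of
$Z$, and we put $S\doteq Z+\tilde Z\in(0,2)$.

The first estimate concerns $\lambda'$ as a function of $\lambda$ at
fixed $t$. From \eqref{lam},
\begin{subequations}
\begin{align}
t\,\partial_\gamma\lambda&=\tfrac12[z_2-\Cov(f,Z)]
\ge\tfrac12(z_2-0.057),\\
t^2\partial_\gamma\lambda'&=-z_3-\tfrac12\Cov(f_1,Z)+\Cov(f,Z^2)
-\tfrac12\E[(f-\E f)^2(Z-z_1)] .
\label{dgam}
\end{align}
\end{subequations}
The two covariance terms in \eqref{dgam} add up to
$\frac12\E[(Z-\tilde Z)^2\rho]$, where
$-\frac16\le\frac78\gamma S^2-\frac34S\le\rho\le\frac72\gamma$. The last
term lies between $-\frac12(1-z_1)\Var f$ and $\frac12\Var f$. By
\eqref{num}, \eqref{dgam} is therefore negative and at least
$-z_2-0.031$. Hence
\begin{gather}
\label{est1}
-2.4\,\eps\le\partial\lambda'/\partial\lambda<0 .
\end{gather}

The second estimate concerns $\delta\doteq D\lambda$. Let
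$M\doteq1+d(b^2)/dt$ and $\zeta\doteq z_2/z_1$. Let $z_1^{(1)}$ and
$\zeta^{(1)}$ be the analogues of $z_1$ and $\zeta$ for $V_1$.
Differentiating \eqref{at} gives
\begin{gather}
q\left[2+z_1(\gamma\zeta-M)\right]
+(1-q)\,z_1^{(1)}(\gamma\zeta^{(1)}-M)=0 .
\end{gather}
The density of $V_2$ is log-concave and $V_1=V_2+e_1/2$. So the ratio of
the density of $V_1$ to that of $V_2$ is increasing, and
$\zeta^{(1)}\le\zeta$. It follows that $M\le M_*\doteq2/z_1+\gamma\zeta$.
Now
\begin{gather}
\delta=\E(\tfrac12MZ^2-\gamma Z^3)+\tfrac12\Cov(f,\gamma Z^2-MZ)
\end{gather}
increases with $M$, because $\partial_\gamma\lambda>0$. We may therefore
bound it at $M=M_*$. Using $z_3\ge\zeta z_2$ and $z_2=z_1^2+\omega$, the
first term is at most
\begin{gather}
\zeta-\tfrac12\gamma\zeta z_2\le z_1-\tfrac12\gamma z_1^3
+\omega(1/z_1-\gamma z_1)\le z_1-\tfrac12\gamma z_1^3+0.61\,\omega .
\end{gather}
The second is at most $\omega/4$ times the maximum of
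$(\gamma S-1)(\gamma S-M_*)$, which is attained at $S=0$ or $S=2$. Since
$2+0.74\gamma\le M_*\le2.7+\gamma$, this maximum is at most
$3.7+2.52\gamma(\gamma-1)$. With \eqref{num} and $z_1-z_1^3/2\le0.545$ we
obtain
\begin{gather}
\label{est2}
\delta\le z_1-\tfrac12z_1^3+1.54\,\omega
-(\gamma-1)\left(\tfrac12z_1^3-0.63\gamma\omega\right)
\le\tfrac35-\tfrac16(\gamma-1).
\end{gather}

In particular $Dx=[(2+x)\delta-5(1-a)]/(8-\lambda)<0$, so that
$\lambda'Dc>0$. Since $\lambda'$ decreases with $\eps$ at fixed
$\lambda$, \eqref{KF} gives
\begin{gather}
\label{DK}
D\frac{35K}{A_2}\ge(1-a)(30+20r+20\lambda-100u+70\eps)
-\delta\left(-F_\lambda-c\,\frac{\partial\lambda'}{\partial\lambda}
\right).
\end{gather}
Write $\lambda_+\doteq\max(\lambda,0)$. By \eqref{box},
$100u\le35(\lambda+2r)$. The first term of \eqref{DK} is then bounded
below by $(1-a)[30-15\lambda_++70\eps-50(1-a)\eps]$, which is concave in
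$a$. Checking $a=0$ and $a=1/2$ shows that it is at least
$15-8\lambda_++22\eps>0$. By \eqref{dF} and \eqref{est1}, the last
bracket of \eqref{DK} lies between $0$ and $30+2\lambda_++25\eps$. So
\eqref{DK} is positive if $\delta\le0$. If $\delta>0$, we insert
\eqref{est2} and $\lambda_+\le\eps(\gamma-1)/2$ to get
\begin{gather}
D\frac{35K}{A_2}\ge-3+\frac7t+\frac92(\gamma-1).
\end{gather}
This is positive for $t\le7/3$, because $\gamma>1$. For $t\ge7/3$ it
exceeds $-\frac{15}2+\frac7t+\frac92\ln(1+t)$ by \eqref{pos}, and that
function is positive and increasing there.

We can now finish (B). As $t\to\infty$ we have $\theta\to0$, since
otherwise the left side of \eqref{at} would tend to zero along a
subsequence. Then $\lambda,\lambda'\to0$ by \eqref{weight} and
\eqref{mom}, so $x\to1/2$ and $35K/A_2\to20$. Also $q\to1$, so $\beta$
and $h^2=p\gamma q^{p-1}/2$ diverge. The set $\Omega$ is thus closed,
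non-empty and contained in $(1,\infty)$. On it $x<0.85$, $x$ is strictly
decreasing and $K/A_2$ is strictly increasing. Hence
$\Omega=[\tF,\infty)$, and $K$ vanishes in $\Omega$ at $\tF$ and nowhere
else. This proves (B), and with it (C).

\medskip
For (D) we must show that $L>0$, and we do so throughout $\Omega$. By
\eqref{lam} and \eqref{num}, and because $f-\E f\ge-\gamma/2$,
\begin{gather}
\lambda''/\eps^3\ge0.4(2.2\gamma-1)-0.513(\gamma-\tfrac12)-0.1\gamma>0 .
\end{gather}
The recursion for $A_n$ turns \eqref{Ldef} into
\begin{gather}
\frac{315L}{A_2}=P_0+P_1\lambda+P_2(\lambda^2+\lambda')
+P_3(\lambda^3+3\lambda\lambda'+\lambda'')+315\,r(r+\eps)(r+2\eps),
\end{gather}
where
\begin{align*}
P_0&=576(1-6u+8u^2-8u^3),&P_1&=178+1052u+2264u^2+976u^3,\\
P_2&=-189.25-723.5u-527u^2-58u^3,&P_3&=59.125+80.75u+21.5u^2+u^3 .
\end{align*}
Since $P_3>0$ and $P_2+3\lambda P_3<0$, the terms in $\lambda'$ and
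$\lambda''$ are positive. Drop them, replace $\eps$ by $r$, and
substitute $r=1.6u-(0.5+0.2u)\lambda$. This leaves the lower bound
$\Psi\doteq\sum_{j=0}^3\alpha_j\lambda^j$, with
\begin{align*}
\alpha_0&=576-3456u+4608u^2+3133.44u^3,\\
\alpha_1&=178+1052u-4993.6u^2-1927.04u^3,\\
\alpha_2&=-189.25+1544.5u+1287.4u^2+304.88u^3,\\
\alpha_3&=-177.125-202.75u-91.9u^2-14.12u^3 .
\end{align*}
On $0\le u\le0.35$ we have $\alpha_0>37$ (expand about $u=0.29$),
$\alpha_1<234$, $\alpha_2>-190$ and $-260<\alpha_3<0$. If
$-1/8\le\lambda<0$, then $\Psi>37-234/8-190/64>0$. If $\lambda\ge0$, then
$\lambda\le\min(3/4,\,3.2u)$, and there are three cases.
\begin{itemize}
\item For $u\le0.2$: $\alpha_0>94$, $\alpha_1>0$ and
$\alpha_2+\alpha_3\lambda>-190$, so $\Psi>94-190(0.64)^2>0$.
\item For $0.2\le u\le0.29$: $\alpha_1>0$ and
$\alpha_2+\alpha_3\lambda\ge\alpha_2-832u>0$, so $\Psi>37$.
\item For $0.29\le u\le0.35$: $\alpha_1>-149$ and
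$\alpha_2+\alpha_3\lambda>179$, so $\Psi>37-149^2/716>0$.
\end{itemize}
This completes (D).

Finally we prove (E). Maximizing the integrand of \eqref{mix} gives
$bA_n\le C_n/\sqrt{2\pi e}$. For $p=3$ we have $q=2tA_2$ on the line, so
$h^2=6t(bA_2)^2\le16t/(3\pi e)$, and $h\ge1$ implies $t>8/5$. It suffices
to show that $8/5\in\Omega$. At $t=8/5$, \eqref{at} gives
$b^2\le(8t/3+2)^2/(2\pi e)<2.3$. Thus $\gamma<1.44$ and \eqref{zb}
applies, giving $\omega<0.0134$. Iterating the identity for $Z-z_*$,
\begin{gather}
z_1\le z_*+\eps z_*^2(\tfrac13-0.314)+\tfrac1{20}\eps^2z_*^2<0.85 .
\end{gather}
Hence $\lambda<0.07$, $u<0.22$, $c<12.3$ and
$F\ge F(0.07,\frac5{16},\frac58)>4$. Also
\begin{gather}
-\lambda'\le\eps^2(\gamma-\tfrac12)z_2
=\eps\left[2\lambda+\eps(z_1-\tfrac12z_2)\right]
\le\eps(2\lambda+\tfrac12\eps)<0.283 ,
\end{gather}
so $K>0$, as required. As $p\to\infty$, \eqref{pos} and $\gamma<2t$ show
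that $\tF\to\infty$. Then $r,\eps,\lambda'\to0$, and $K=0$ becomes
$F(\lambda,0,0)=0$ with $\lambda=(8x-4)/(2+x)$. This is
$5x^3-10x^2-6x+8=0$, which has one root in $[1/2,1]$.

These results describe a neighbourhood of the AT line wherever $x<1$.
They do not cover the discontinuous transition at weak fields, nor the
course of the two internal phase boundaries far from the point $\tF$.

\end{document}
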